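\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rema}{Remark}
\newenvironment{remark}{\begin{rema}\rm}{\end{rema}}
\newenvironment{proof}[1][proof]{\medskip\par\noindent{\sc #1.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cR}{{\cal R}}
\newcommand{\F}{{\cal F}}
\newcommand{\X}{{\cal X}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of fast rates\\ for empirical minimization of $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cl\'emen\c{c}on, Lugosi, and Vayatis obtained fast rates for empirical
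minimizers of the ranking risk from a moment inequality for degenerate
$U$-processes. We prove both results from first principles, with no
decoupling and without quoting any concentration inequality. The three
leading terms of the moment bound add up to the mean of one random
variable, and a short entropy computation shows that the $L^p$ norm of
this variable is at most twice its mean. The same lemma controls the
linear part of the empirical risk. The hypotheses of the fast-rate theorem,
as originally printed, need a correction. We make it, and show by an
example that it is necessary.
\end{abstract}

\section{Introduction}

A ranking rule looks at two observations and guesses which has the larger
label. Its empirical risk is an average over pairs, so empirical risk
minimization leads to $U$-processes. The main result of Cl\'emen\c{c}on,
Lugosi, and Vayatis \cite[Theorem 5]{CLV} bounds the excess risk of the
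empirical minimizer under a low-noise condition. The difficulty lies in the
degenerate part of Hoeffding's decomposition, for which they establish a
moment inequality \cite[Theorem 11]{CLV}. (Numbers and statements refer to
the arXiv version.)

Their argument combines randomization, decoupling and un-decoupling with
three results of Boucheron, Bousquet, Lugosi, and Massart \cite{BBLM},
concerning Rademacher chaos, self-bounding functions, and conditional
Rademacher averages. The linear part is left to a theorem of Massart
\cite{Mas}, see also Massart and N\'ed\'elec \cite{MN}, which rests on
Talagrand's inequality \cite{Tal}. Related bounds, some sharper or more
general, are due to Gin\'e, Lata{\l}a, and Zinn \cite{GLZ} and Adamczak
\cite{Ada}, who apply Talagrand's inequality repeatedly to decoupled sums,
to Chakrabortty and Kuchibhotla \cite{CK}, who use decoupling and
\cite{BBLM}, and to Minsker and Yao \cite{MY}, who use chaining and
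Bonami's inequality.

In this paper all of these tools are replaced by one observation. Suppose
that the gradient of $G\ge 0$ is bounded by $S$, and that the gradient of
$S$ is bounded by a constant $b$. Then the gradient of
\[
H=G+3\sqrt p\,S+9p\,b
\]
is bounded by $H/(3\sqrt p)$. Thus $\log H$ is Lipschitz with a constant of
order $p^{-1/2}$, which forces $\|H\|_p\le 2\E H$. For a randomized
$U$-process this is already the desired inequality. We measure gradients by
deleting an observation together with its random sign, so that the signs
and the sample are treated in the same step. Beyond the inequalities of
Jensen, H\"older, Minkowski, and Markov, the proof needs only
$\log x\le x-1$.

The underlying technique is the entropy method of Ledoux \cite{Led}, see
Boucheron, Lugosi, and Massart \cite{BLM}. Comparison with leave-one-out
variables that lie below a conditional mean appears in Bousquet
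\cite{Bou}. Differentiating $L^p$ norms is Herbst's argument in the form of
Aida and Stroock \cite{AS}, and it is known to give reverse H\"older
inequalities for log-Lipschitz functions, see Milman \cite{Mil}. The
closest earlier proofs are those for Rademacher chaos in
\cite[Theorem 14]{BBLM} and in G\"otze, Sambale, and Sinulis \cite{GSS},
which pass from a function to its gradient by iterating a moment
inequality. The weighted process used for localization follows \cite{MN}.
We have not seen elsewhere the use of the single variable $H$, or the joint
treatment of signs and sample in Lemma \ref{lem:key}.

Read literally, \cite[Theorem 5]{CLV} is false, because its two hypotheses
refer to different distances. We prove it under either of the two natural
corrections, see Remark \ref{rem:compare}. The moment inequality needs no
correction and is proved in full.

Section \ref{sec:ranking} fixes notation. Section \ref{sec:fast} states the
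risk bound and derives it from two moment inequalities. Section
\ref{sec:example} contains the counterexample, which is not used in the
proofs. The moment inequalities are established in Section
\ref{sec:moment}, and the Appendix proves the two standard facts on which
they rely.

\section{The ranking problem}
\label{sec:ranking}

Let $\xi=(X,Y)$, $\xi'=(X',Y')$, and $\xi_i=(X_i,Y_i)$, $1\le i\le n$, be
i.i.d.\ in $\X\times\mathbb R$, with $n\ge2$. A {\em ranking rule} is a
measurable map $r:\X\times\X\to\{-1,1\}$. Its loss on a pair is
\[
\kappa_r(\xi,\xi')=\tfrac12\left(\I_{[(Y-Y')r(X,X')<0]}
+\I_{[(Y'-Y)r(X',X)<0]}\right),
\]
and its risk and empirical risk are
\[
L(r)=\E\kappa_r(\xi,\xi'),\qquad
L_n(r)=\frac1{n(n-1)}\sum_{i\ne j}\kappa_r(\xi_i,\xi_j).
\]
In \cite{CLV} the loss is written as the first indicator alone and is taken
to be symmetric. Averaging the two indicators guarantees symmetry and
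changes neither $L$ nor $L_n$.

Let $r^*$ minimize $L$ over all rules, and put $L^*=L(r^*)$,
$\Lambda(r)=L(r)-L^*$, and $q_r=\kappa_r-\kappa_{r^*}$. Define
\begin{align*}
h_r(z)&=\E q_r(z,\xi')-\Lambda(r),\\
\wh h_r(z,z')&=q_r(z,z')-\Lambda(r)-h_r(z)-h_r(z'),\\
\ell(r,z)&=2\E\kappa_r(z,\xi')-L(r),
\end{align*}
and
\[
\nu_n(r)=\frac1n\sum_{i=1}^n\ell(r,\xi_i)-L(r),\qquad
W_n(r)=\frac1{n(n-1)}\sum_{i\ne j}\wh h_r(\xi_i,\xi_j).
\]
The function $h_r$ is centered and $|h_r-h_{r'}|\le2$. The kernel $\wh h_r$
is symmetric, bounded by $4$, and {\em degenerate}: $\E\wh h_r(z,\xi')=0$
for all $z$. Since $\nu_n(r)-\nu_n(r^*)=\frac2n\sum_i h_r(\xi_i)$,
Hoeffding's decomposition reads
\begin{equation}
\label{eq:hoeffding}
L_n(r)-L_n(r^*)=\Lambda(r)+\nu_n(r)-\nu_n(r^*)+W_n(r).
\end{equation}

Throughout, $\eps_1,\dots,\eps_n$ are independent uniform signs,
independent of the sample. We write $\|\cdot\|_p$ for the $L^p$ norm and
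$|\cdot|_2$ for the Euclidean norm. As usual, suprema and minimizers are
assumed measurable. Markov's inequality is used in the form
$\PP\{V>e\|V\|_p\}\le e^{-p}$.

\section{Fast rates}
\label{sec:fast}

Let $\cR$ be a class of ranking rules and let $d$ be any pseudo-distance on
$\cR\cup\{r^*\}$. The low-noise condition is the following.

\begin{assumption}
\label{ass:noise}
For some $c\ge1$ and $\alpha\in[0,1]$, every $r\in\cR$ satisfies
$d(r,r^*)^2\le c\,\Lambda(r)^\alpha$.
\end{assumption}

The size of $\cR$ enters the degenerate part through
\[
Z_\eps=\sup_{r\in\cR}\Big|\sum_{i,j}\eps_i\eps_j\wh h_r(\xi_i,\xi_j)\Big|,
\qquad
U_\eps=\sup_{r\in\cR}\sup_{|a|_2\le1}\sum_{i,j}\eps_ia_j\wh h_r(\xi_i,\xi_j).
\]
It enters the linear part through a function $\phi\ge0$ such that
$\phi(x)/x$ is nonincreasing and, for all $r\in\cR$ and $\sigma>0$,
\begin{equation}
\label{eq:modulus}
\sqrt n\,\E\sup_{r'\in\cR,\ d(r,r')\le\sigma}|\nu_n(r)-\nu_n(r')|\le\phi(\sigma).
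\end{equation}

\begin{theorem}
\label{thm:fast}
Let $r_n$ minimize $L_n$ over $\cR$. Suppose that Assumption
\ref{ass:noise} and {\rm(\ref{eq:modulus})} hold, and let $\rho>0$ solve
$\sqrt n\rho^2=\phi(\rho^\alpha)$. For every $\delta\in(0,1/2]$, with
probability at least $1-\delta$,
\begin{align*}
L(r_n)-L^*\le{}&2\Big(\inf_{r\in\cR}L(r)-L^*\Big)\\
&+C\left(\frac{\E Z_\eps}{n^2}+\frac{\E U_\eps\sqrt{\log(1/\delta)}}{n^2}
+\frac{\log(1/\delta)}n+c\rho^2\log(1/\delta)\right),
\end{align*}
where $C$ is a universal constant.
\end{theorem}

\begin{remark}
\label{rem:compare}
{\sc (comparison with the original statement.)}
Consider the pseudo-distances
\begin{align*}
d_0(r,r')^2&=\Var\big(h_r(\xi)-h_{r'}(\xi)\big),\\
d_1(r,r')^2&=\E\big(\PP\{r(X,X')\ne r'(X,X')\mid X\}^2\big).
\end{align*}
Theorem 5 of \cite{CLV} imposes the noise condition for $d_0$, in the form
$\Var(h_r)\le c\Lambda(r)^\alpha$, and the modulus bound for $d_1$. The
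localization theorem behind it needs the same distance in both, see
\cite[(19) and (20)]{MN}, and Section \ref{sec:example} shows that the
mixed statement fails. Theorem \ref{thm:fast} covers both corrections. With
$d=d_0$ it keeps the noise condition of \cite{CLV}, and with $d=d_1$ it
keeps their modulus.

The factor $c$ and the restriction on $\delta$ are not displayed in
\cite{CLV}. The same example shows that neither can be omitted. Finally,
the original bound has an extra nonnegative term $\E M\log(1/\delta)/n^2$,
where $M=\sup_{r,k}|\sum_i\eps_i\wh h_r(\xi_i,\xi_k)|\le4n$. We do not need it.
\end{remark}

The proof uses Theorem \ref{thm:moment} and Proposition \ref{prop:linear},
both proved in Section \ref{sec:moment}.

\begin{proof}
Put $p=\log(2/\delta)$, so that $1\le p\le2\log(1/\delta)$. Choose
$r_0\in\cR$ with $\Lambda(r_0)\le\inf_{\cR}\Lambda+\rho^2$, and set
\[
x_0=\Lambda(r_0)+Kp\,(c\rho^2+1/n),\qquad
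V=\sup_{r\in\cR}\frac{|\nu_n(r)-\nu_n(r_0)|}{\Lambda(r)+x_0},
\]
where $K\ge1$ is a numerical constant fixed below. By (\ref{eq:hoeffding})
and $L_n(r_n)\le L_n(r_0)$,
\begin{equation}
\label{eq:basic}
\Lambda(r_n)\le\Lambda(r_0)+V\big(\Lambda(r_n)+x_0\big)+2\sup_{r\in\cR}|W_n(r)|.
\end{equation}

\medskip\noindent{\bf Linear part.}
For $x\ge x_0$, let $G(x)$ be the supremum of $|\nu_n(r)-\nu_n(r_0)|$ over
the rules $r\in\cR$ with $\Lambda(r)\le x$. These rules lie within distance
$\sigma=2\sqrt{cx^\alpha}$ of $r_0$. Since $x\ge\rho^2$, we have
$\sigma\ge\rho^\alpha$, and so
\[
\E G(x)\le\frac{\phi(\sigma)}{\sqrt n}
\le\frac{\sigma}{\rho^\alpha}\,\rho^2
=2\sqrt c\,\Big(\frac x{\rho^2}\Big)^{\alpha/2}\rho^2\le2\rho\sqrt{cx}.
\]
Proposition \ref{prop:linear}, applied to the functions
$\frac2n(h_r-h_{r_0})$, gives
\[
\|G(x)\|_p\le104\,\rho\sqrt{cpx}+144\,p/n.
\]
Let $x_j=4^jx_0$. Each $r$ satisfies $x_{j-1}\le\Lambda(r)+x_0<x_j$ for
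some $j\ge1$, so $V\le4\sum_{j\ge1}G(x_j)/x_j$. Summing two geometric series,
\[
\|V\|_p\le416\,\rho\sqrt{\frac{cp}{x_0}}+\frac{192\,p}{nx_0}
\le\frac{416}{\sqrt K}+\frac{192}K\le\frac1{3e}
\]
for $K$ large enough. Hence $V\le1/3$ with probability at least $1-\delta/2$.

\medskip\noindent{\bf Degenerate part.}
Removing the terms $i=j$ changes $Z_\eps$ by at most $4n$ and $U_\eps$ by
at most $4\sqrt n$. By Theorem \ref{thm:moment} with $F=4$, with
probability at least $1-\delta/2$,
\[
\sup_{r\in\cR}|W_n(r)|\le C'\,\frac{\E Z_\eps+\sqrt p\,\E U_\eps+pn}{n^2}
\]
for a universal constant $C'$.

\medskip
When $V\le1/3$, inequality (\ref{eq:basic}) rearranges to
\[
\Lambda(r_n)\le2\Lambda(r_0)+\frac K2\,p\,(c\rho^2+1/n)+3\sup_{r\in\cR}|W_n(r)|,
\]
and the theorem follows on the intersection of the two events.
\end{proof}

\section{An example}
\label{sec:example}

The corrections in Remark \ref{rem:compare} are forced even in a noiseless
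bipartite problem. The reason is that changing a rule on pairs with equal
labels affects $d_1$ but not the loss.

Let $X$ be uniform on $[-1,1]$, with law $P$ and empirical law $P_n$. Let
$Y=-1$ on $B=[-1,0)$ and $Y=1$ elsewhere. The rule $r^*$ that equals $1$
exactly when $x\ge x'$ has risk zero. Fix a small $\lambda>0$ and put
$A=[0,2\lambda]$, so that $P(A)=\lambda$. Let $S_0=\emptyset$, and let
$S_1,S_2,\dots$ list the finite unions of rational intervals that lie in
$A$ and have probability at least $\lambda/2$. Let $w_0=1$, and let
$w_1,w_2,\dots$ be the Rademacher functions on $B$. The class $\cR$
consists of the rules
\[
r^{(m)}(x,x')=r^*(x,x')\cdot
\begin{cases}
-1&\text{on }(S_m\times B)\cup(B\times S_m),\\
w_m(x)w_m(x')&\text{on }B\times B,\\
1&\text{elsewhere,}
\end{cases}
\qquad m\ge0.
\]
The kernel $q_{r^{(m)}}$ is the indicator of
$(S_m\times B)\cup(B\times S_m)$. Therefore $\Lambda(r^{(m)})=P(S_m)$ and
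$\Var(h_r)\le\E q_r^2=\Lambda(r)$, which is the noise condition of
\cite{CLV} with $c=\alpha=1$. The class contains $r^*$. However, some $S_m$
with $m\ge1$ always misses the sample. The first such $m$ gives an
empirical minimizer $r_n$ for which, surely,
\begin{equation}
\label{eq:bad}
L(r_n)-L^*\ge\lambda/2.
\end{equation}

Now we evaluate the bound. For each $x\in B$, two distinct rules disagree
at $(x,X')$ with probability at least $1/4$. Their $d_1$-distance is thus
at least $1/\sqrt{32}>1/6$. Moreover,
\[
|\nu_n(r^{(m)})|=\big|(P_n-P)\big(\I_{S_m}+2P(S_m)\I_B\big)\big|\le P_n(A)+2\lambda,
\]
so $\E\sup_{r,r'}|\nu_n(r)-\nu_n(r')|\le6\lambda$. Hence
(\ref{eq:modulus}) holds for $d_1$ with $\phi(\sigma)=36\lambda\sqrt n\,\sigma$,
and $\rho=36\lambda$. This $\phi$ is nondecreasing and $\phi(1)\ge1$ for
large $n$, as \cite{CLV} also requires.

The degenerate kernel of $r^{(m)}$ is $u(x)v(x')+v(x)u(x')$, with
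$u=\I_{S_m}-P(S_m)$ and $v=\I_B-1/2$. It follows that
$\E Z_\eps\le2n\,\E|\sum_j\eps_jv(X_j)|\le n^{3/2}$. Trivially
$U_\eps\le4n^{3/2}$ and $M\le4n$. As $n\to\infty$, the bound of
\cite[Theorem 5]{CLV} therefore tends to $C(36\lambda)^2\log(1/\delta)$.
For $\delta=1/2$ and $\lambda$ small, this contradicts (\ref{eq:bad}).

Assumption \ref{ass:noise} does hold here for $d_1$, with $\alpha=1$ and
$c=2/\lambda$. The term $c\rho^2$ in Theorem \ref{thm:fast} is then of the
correct order $\lambda$, so the factor $c$ is needed. Fixing $\lambda$ and
taking $\delta$ close to $1$ shows that some restriction on $\delta$ is
needed as well.

\section{A moment inequality for $U$-processes}
\label{sec:moment}

In this section $\xi,\xi_1,\dots,\xi_n$ are i.i.d.\ in an arbitrary
measurable space, and the diagonal is omitted from double sums.

\begin{theorem}
\label{thm:moment}
Let $\F$ be a class of symmetric kernels with $|f|\le F$ and
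$\E f(z,\xi)=0$ for all $z$. Put
\begin{gather*}
Z=\sup_{f\in\F}\Big|\sum_{i\ne j}f(\xi_i,\xi_j)\Big|,\qquad
Z_\eps=\sup_{f\in\F}\Big|\sum_{i\ne j}\eps_i\eps_jf(\xi_i,\xi_j)\Big|,\\
U_\eps=\sup_{f\in\F}\sup_{|a|_2\le1}\sum_{i\ne j}\eps_ia_jf(\xi_i,\xi_j).
\end{gather*}
For all $p\ge1$,
\[
\|Z\|_p\le8\,\E Z_\eps+48\sqrt p\,\E U_\eps+288\,pnF.
\]
Moreover, for a universal constant $C$ and all $t>0$,
\[
\PP\{Z>C\,\E Z_\eps+t\}\le
\exp\left(-\frac1C\min\left(\Big(\frac t{\E U_\eps}\Big)^2,\frac t{nF}\right)\right).
\]
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 11]{CLV}, where the moment
bound has the further terms $p\,\E M$, $p^{3/2}F\sqrt n$, and $p^2F$, and
the tail bound is correspondingly weaker.
\end{remark}

For the linear part we use the following companion bound.

\begin{proposition}
\label{prop:linear}
Let $G=\sup_g|\sum_ig(\xi_i)|$, where $g$ ranges over a class of functions
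with $\E g(\xi)=0$ and $|g|\le b$. For all $p\ge1$,
\[
\|G\|_p\le52\sqrt p\,\E G+36\,pb.
\]
\end{proposition}

Both results come from one lemma about bounded functions of the independent
pairs $\omega_i=(\xi_i,\eps_i)$. Let $\E_k$ denote the average over the
sign $\eps_k$ alone. We say that $G$ has {\em slope at most} $S$, where
$S\ge0$ is also a function of the pairs, if there are functions
$G_1,\dots,G_n$ such that $G_k$ does not depend on $\omega_k$ and, pointwise,
\begin{equation}
\label{eq:slope}
G_k\le\E_kG\quad\text{for all }k,\qquad\quad\sum_{k=1}^n(G-G_k)_+^2\le S^2.
\end{equation}
Constants have slope zero. By the triangle inequality in $\mathbb R^n$,
bounds on slopes may be added and multiplied by positive numbers.

\begin{lemma}
\label{lem:key}
Let $G,S\ge0$ be bounded. If $G$ has slope at most $S$, and $S$ has slope
at most a constant $b>0$, then for all $p\ge1$,
\[
\|G\|_p\le2\,\E G+6\sqrt p\,\E S+18\,pb.
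\]
\end{lemma}

\begin{proof}
The positive variable $H=G+3\sqrt p\,S+9pb$ has slope at most
\[
S+3\sqrt p\,b\le\frac H{3\sqrt p}.
\]
Let $H_1,\dots,H_n$ be the corresponding functions in (\ref{eq:slope}). It
suffices to prove $\|H\|_p\le2\E H$.

Fix $k$ and all variables except $\eps_k$. Let $H^+$ be the larger of the
two values of $H$, and put $\Delta=H^+-H_k$. The first condition in
(\ref{eq:slope}) gives $|H-H_k|\le\Delta$ for both values of $\eps_k$, and
the second gives $\Delta\le H^+/3$. So $H$ and $H_k$ lie in $[H^+/3,H^+]$.
For $u\ge1$, the mean value theorem applied to each factor yields
\[
(H^u-H_k^u)(\log H^u-\log H_k^u)\le3u^2(H^+)^{u-2}\Delta^2
\le6u^2\,\E_k\big[H^{u-2}(H-H_k)_+^2\big].
\]
Sum over $k$, take expectations, and use Lemma \ref{lem:entropy} of the
Appendix. We obtain
\[
\Ent(H^u)\le6u^2\,\E\Big[H^{u-2}\sum_k(H-H_k)_+^2\Big]\le\frac{2u^2}{3p}\,\E H^u.
\]
Consequently
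\[
\frac d{du}\log\|H\|_u=\frac{\Ent(H^u)}{u^2\,\E H^u}\le\frac2{3p}.
\]
Integration from $1$ to $p$ gives $\|H\|_p\le e^{2/3}\E H\le2\E H$.
\end{proof}

The slope of a supremum is found by differentiating in the signs.

\begin{lemma}
\label{lem:poly}
Let $G=\sup_\theta Q_\theta$, where the $Q_\theta$ are uniformly bounded
and each is a sum of terms of the form $\eps_ig_i(\xi_i)$ or
$\eps_i\eps_jf_{ij}(\xi_i,\xi_j)$ with $i\ne j$. Let $D_kQ_\theta$ be the
sum of the terms containing the index $k$. Then $G$ has slope at most
$\sup_\theta\big(\sum_k(D_kQ_\theta)^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
The function $Q_\theta-D_kQ_\theta=\E_kQ_\theta$ does not depend on
$\omega_k$. Its supremum $G_k$ over $\theta$ is at most $\E_kG$. For every
$\theta$ and $k$,
\[
(G-G_k)_+\le|D_kQ_\theta|+(G-Q_\theta).
\]
Take the Euclidean norm in $k$, and let $\theta$ run through a sequence
along which $Q_\theta\to G$.
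\end{proof}

\begin{proof}[proof of theorem \ref{thm:moment}]
We may assume $F>0$. For $f\in\F$, let $A$ be the symmetric matrix with
zero diagonal and off-diagonal entries $f(\xi_i,\xi_j)$. Then
$U_\eps=\sup_f|A\eps|_2$.

The variable $Z_\eps$ is the supremum of the forms $Q=\pm\eps^TA\eps$, for
which $D_kQ=\pm2\eps_k(A\eps)_k$. So $Z_\eps$ has slope at most $2U_\eps$.

Replacing $a_j$ by $\eps_ja_j$ shows that $U_\eps$ is the supremum of the
forms $Q=\sum_{i,j}\eps_i\eps_ja_jA_{ij}$ with $|a|_2\le1$. For these,
\[
|D_kQ|\le\Big|\sum_jA_{kj}\eps_ja_j\Big|+|a_k|\,|(A\eps)_k|\le F\sqrt n+|a_k|\,nF.
\]
So $U_\eps$ has slope at most $2nF$. Lemma \ref{lem:key}, with $S=2U_\eps$
and $b=4nF$, gives
\[
\|Z_\eps\|_p\le2\,\E Z_\eps+12\sqrt p\,\E U_\eps+72\,pnF.
\]
The moment bound follows because $\|Z\|_p\le4\|Z_\eps\|_p$ by Lemma
\ref{lem:sym}.

For the tail bound, write its right-hand side as $e^{-p}$ and take $C$
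large. If $p\ge1$, the moment bound gives $e\|Z\|_p\le C\,\E Z_\eps+t$, and
Markov's inequality applies. If $p<1$, then $\E Z\le4\,\E Z_\eps$ bounds
the probability by $4/C\le e^{-1}\le e^{-p}$.
\end{proof}

\begin{proof}[proof of proposition \ref{prop:linear}]
We may assume $b>0$. Put
\[
G_\eps=\sup_g\Big|\sum_i\eps_ig(\xi_i)\Big|,\qquad
S=\sup_g\Big(\sum_ig(\xi_i)^2\Big)^{1/2}
=\sup_g\sup_{|a|_2\le1}\sum_i\eps_ia_ig(\xi_i).
\]
By Lemma \ref{lem:poly}, $G_\eps$ has slope at most $S$, and $S$ has slope
at most $b$. Given the sample, $T=\sum_i\eps_ig(\xi_i)$ satisfies
$\E_\eps T^4\le3(\E_\eps T^2)^2$, so H\"older's inequality gives
$(\E_\eps T^2)^{1/2}\le\sqrt3\,\E_\eps|T|$. Hence
$\E S\le\sqrt3\,\E G_\eps$, and Lemma \ref{lem:key} yields
\[
\|G_\eps\|_p\le13\sqrt p\,\E G_\eps+18\,pb.
\]
Lemma \ref{lem:sym} completes the proof.
\end{proof}

\section*{Appendix: Basic facts about entropy and randomization}

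Both facts below are classical. We include their proofs so that the
argument depends on no outside result.

\medskip\noindent{\bf Entropy}\medskip

For a positive variable $W$, let $\Ent(W)=\E[W\log(W/\E W)]$. The next
lemma is a form of the sub-additivity of entropy, see \cite{Led,BLM}.

\begin{lemma}
\label{lem:entropy}
Let $W,W_1,\dots,W_n$ be functions of independent variables
$\omega_1,\dots,\omega_n$ with values in a compact subset of $(0,\infty)$.
If $W_k$ does not depend on $\omega_k$ for each $k$, then
\[
\Ent(W)\le\sum_{k=1}^n\E\big[(W-W_k)\log(W/W_k)\big].
\]
\end{lemma}

\begin{proof}
Let $T_k=\E[W\mid\omega_1,\dots,\omega_k]\big/\E[W\mid\omega_1,\dots,\omega_{k-1}]$.
Then $\Ent(W)=\sum_k\E[W\log T_k]$. Integrating $T_k$ over $\omega_k$ gives
$1$, so $\E[T_kW_k]=\E W_k$. The inequality $\log x\le x-1$ at
$x=T_kW_k/W$ therefore gives
\[
\E[W\log T_k]\le\E[W\log(W/W_k)]+\E[W_k-W].
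\]
The same inequality at $x=W/W_k$ gives $W_k-W\le-W_k\log(W/W_k)$.
\end{proof}

\noindent{\bf Randomization}\medskip

For inequalities of the following type see de la Pe\~na and Gin\'e
\cite[Chapter 3]{dlPG}. The proof uses the familiar device of selecting a
random half of the sample.

\begin{lemma}
\label{lem:sym}
With $Z,Z_\eps$ as in Theorem \ref{thm:moment} and $G,G_\eps$ as in
Proposition \ref{prop:linear} and its proof, for all $p\ge1$,
\[
\|Z\|_p\le4\|Z_\eps\|_p,\qquad\|G\|_p\le2\|G_\eps\|_p,\qquad\E G_\eps\le2\,\E G.
\]
\end{lemma}

\begin{proof}
Let $I=\{i:\eps_i=1\}$. By degeneracy,
\[
\E\Big[\sum_{i\ne j}\eps_i\eps_jf(\xi_i,\xi_j)\,\Big|\,\eps,(\xi_i)_{i\in I}\Big]
=\sum_{i,j\in I,\ i\ne j}f(\xi_i,\xi_j).
\]
The average of the right-hand side over the signs is
$\frac14\sum_{i\ne j}f(\xi_i,\xi_j)$. Two applications of Jensen's
inequality give the first claim. The same argument for single sums, with
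$\frac12$ in place of $\frac14$, gives the second. For the third, write
$\sum_i\eps_ig(\xi_i)=\sum_{i\in I}g(\xi_i)-\sum_{i\notin I}g(\xi_i)$. Each
of these two sums is a conditional expectation of $\sum_ig(\xi_i)$, so the
expected supremum of its absolute value is at most $\E G$.
\end{proof}

\end{document}
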